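\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Oe}{O(\eps^{+})}

\begin{document}

\title{Stable Vortex Pinning and the Capacity of a Penetrable Laser Beam in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many vortices a blue-detuned Gaussian laser beam can hold in a non-rotating, harmonically trapped two-dimensional Bose-Einstein condensate when the beam is too weak to pierce the cloud. The analysis applies to the Thomas-Fermi limit of the Gross-Pitaevskii equation and uses no symmetry, so the beam may be off center. We prove that energetically and nonlinearly stable states with $S$ singly quantized vortices exist for every $S\le(\kappa-o(1))\ln\mu$, where $\mu$ is the chemical potential in trap units and $\kappa$ is defined by a problem of potential theory. These states remain pinned for all times under dissipation. The constant $\kappa$ is optimal for the states of least energy in the pinning region. It is positive exactly when the beam exceeds an explicit height and lies within an explicit distance of the trap center. We evaluate it for a centered beam of any width and for a narrow beam at any position. In the latter case the capacity increases as the beam is moved outward.
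\end{abstract}

\maketitle

\section{Introduction}

A repulsive laser beam can hold quantized circulation in place in an atomic Bose-Einstein condensate (BEC), and the resulting currents have been seen to last for many seconds~\cite{Ryu,Neely}. Numerical work on centered beams has shown that such a barrier stabilizes singly and multiply quantized vortices~\cite{Isoshima,Simula,Kuo}. Law {\it et al.}~\cite{Law} extended this picture to strongly interacting clouds and to off-center beams. From Bogoliubov-de Gennes spectra for winding numbers up to $S=6$ ($S=7$ for a centered beam), they concluded that the pinned winding number falls as the beam is weakened or displaced. The stabilizing beams in their reference case are higher than the chemical potential. For beams that open a hole in the cloud, the largest circulation has been attributed to surface modes~\cite{Anglin,Dubessy}. The capture and release of a single vortex have also been examined in detail~\cite{Davis,Stockdale,Liu}. To our knowledge, however, there is no theorem on the number of vortices that a beam can hold when the density beneath it remains positive.

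In this article we answer that question in the Thomas-Fermi limit. We allow the vortices to separate into a cluster inside the density dip made by the beam. Our main result is that a stable cluster exists for every vortex number below
\begin{equation}
S_{\max}\simeq\kappa\ln(2\mu),
\label{main}
\end{equation}
where $\mu$ is the chemical potential in trap units and $\kappa$ depends only on the shape of the potential. Thus a beam of any fixed relative height $V_0/\mu<1$ pins arbitrarily many vortices in a large enough cloud, provided that it produces a local minimum of the density. Stability is proved for the full nonlinear dynamics, with or without damping, and a converse theorem shows that $\kappa$ is sharp for the states of least energy. For a narrow beam at distance $r_0$ from the trap center, $\kappa$ is the root in $(0,1)$ of
\begin{equation}
\kappa\,e^{1-\kappa}=\frac{V_0}{\mu-r_0^2/4}.
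\label{narrow}
\end{equation}

We begin with the physical mechanism and the related mathematical literature. We then introduce the model and define the capacity $\kappa$. Next we state and prove the stability theorem and its converse, and apply them to the Gaussian beam. We close with a summary and some open problems. An appendix contains the energy estimates on which the proofs rest.

\section{General Concepts and Motivation}

Let $\rho$ be the Thomas-Fermi density, and let $L$ be the logarithm of the ratio of the cloud size to the healing length. A unit vortex at $x$ costs an energy close to $\pi\rho(x)L$. Under dissipation it therefore drifts toward lower density, which in a harmonic trap means out of the cloud. A dip in $\rho$ reverses this drift locally. Vortices of equal sign repel each other with a force that does not contain the factor $L$, so one expects a dip to fill until it holds of order $L$ vortices. For a radial dip, balancing the two forces on the edge of the cluster suggests $S=Lr\rho'(r)/2\rho(r)$, where $r$ is the cluster radius. The largest such $S$ is an analogue of the saturation number of a cavity in a superconductor~\cite{MS}.

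This argument is only heuristic. The cluster has energy of order $L^2$, whereas the barrier against the escape of one vortex is of order $L$. A leading-order mean-field energy cannot see that barrier. In addition, a vortex at the edge of the cloud costs almost nothing, so the cluster is never a global minimum of the energy.

Several parts of the picture are known in other settings. A variable coefficient can stabilize a single Ginzburg-Landau vortex~\cite{CJM}, and a fixed number of vortices imposed by boundary data gather at the minima of a weight~\cite{AS,LM}. The motion of finitely many vortices on an inhomogeneous background~\cite{JSm} and mean-field dynamics with pinning~\cite{DS} have been derived rigorously. In the ground state of a rotating BEC, the vortex density contains a term proportional to $\Delta\ln\rho$~\cite{SR,CR}. The same term will appear here without rotation.

The closest rigorous results are those of Contreras and Serfaty~\cite{CS} and of Contreras and Jerrard~\cite{CJ}. They construct local minimizers with many vortices in a homogeneous superconductor, where an applied magnetic field supplies the confinement. From Ref.~\cite{CJ} we take the strategy of minimizing over states whose vorticity is close to a sum of point masses, and then showing that the constraint is inactive. In the present problem there is no applied field. The confinement comes from the core energy itself and acts only in a neighborhood of the beam, and the weight $\rho$ vanishes at the edge of the cloud. We treat the edge with a weighted Jacobian estimate, as Aftalion, Jerrard and Royo-Letelier did for vortex-free states~\cite{AJR}.

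\section{Theoretical Setup}

We use the two-dimensional grand-canonical energy in the units of Ref.~\cite{Law},
\[
\int d{\bf r}\,\Big[|\nabla\Psi|^2+\Big(\frac{|{\bf r}|^2}{4}+V_0e^{-2|{\bf r}-{\bf r}_0|^2/w^2}-\mu\Big)|\Psi|^2+\frac12|\Psi|^4\Big],
\]
where $V_0$, $w$ and ${\bf r}_0$ are the height, radius and position of the beam. Setting $x={\bf r}/(2\sqrt\mu)$ and $\Psi=\sqrt\mu\,u$ turns it into $2\mu E(u)$, with
\begin{equation}
E(u)=\int_{\mathbb R^2}\Big[\frac12|\nabla u|^2-\frac{\rho|u|^2}{2\eps^2}+\frac{|u|^4}{4\eps^2}\Big],\qquad
\rho=1-|x|^2-Ae^{-|x-x_0|^2/b^2}.
\label{energy}
\end{equation}
Here
\[
\eps=\frac1{2\mu},\qquad A=\frac{V_0}{\mu},\qquad b^2=\frac{w^2}{8\mu},\qquad x_0=\frac{{\bf r}_0}{2\sqrt\mu}.
\]
The Thomas-Fermi limit is $\eps\to0$ with $\rho$ fixed, and we write $L=\ln(1/\eps)$. The energy space is $\Sigma=\{u\in H^1(\mathbb R^2):|x|u\in L^2\}$. The Gross-Pitaevskii equation with damping $\Gamma\ge0$ reads
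\begin{equation}
(i-\Gamma)\partial_tu=-\eps^2\Delta u+(|u|^2-\rho)u .
\label{gpe}
\end{equation}
The only properties of its solutions that we use are that they are continuous in $\Sigma$ and that $E$ does not increase along them.

Our theorems hold for any smooth $\rho$ such that $\rho+|x|^2$ and its gradient are bounded, and such that the cloud $D=\{\rho>0\}$ is bounded by a Jordan curve on which $\nabla\rho\ne0$. For the Gaussian beam this is the case when $\rho$ is positive at all of its critical points. We then call the beam {\it penetrable}.

Let $\eta>0$ be the minimizer of $E$, and write $u=\eta v$. The Lassoued-Mironescu identity~\cite{LM} gives
\begin{equation}
G(u):=E(u)-E(\eta)=\int_{\mathbb R^2}\Big[\frac{\eta^2}{2}|\nabla v|^2+\frac{\eta^4}{4\eps^2}(1-|v|^2)^2\Big].
\label{G}
\end{equation}
The vorticity is $Jv=\det\nabla v=\frac12\operatorname{curl}j(v)$, where $j(v)={\rm Im}(\bar v\nabla v)$.

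Vortices interact through the Green's function $g$ of the operator $\cL=-\operatorname{div}(\rho^{-1}\nabla\,\cdot\,)$, normalized by $\cL g(\cdot,y)=2\pi\delta_y$ in $D$ and $g=0$ on $\partial D$. It is positive and symmetric, and it is continuous off the diagonal. We show in the Appendix that, for $y$ in a compact subset of $D$ and $Q\subset D$ compact,
\begin{gather}
g(x,y)=\rho(y)\ln\frac1{|x-y|}+H(x,y),\qquad \|H(\cdot,y)\|_{W^{1,4}(Q)}\le C,\qquad |\nabla_xg|\le\frac{C}{|x-y|}\ \text{ on }Q,
\label{g1}\\
g(x,y)\le C\rho(x)^{3/2},\qquad|\nabla_xg(x,y)|\le C\rho(x)^{1/2}\quad\text{for $x$ near }\partial D .
\label{g2}
\end{gather}
For a positive measure $\nu$ with compact support in $D$ and total mass $|\nu|$, put
\[
h_\nu=\int g(\cdot,y)\,d\nu(y),\qquad P_\nu=\frac\rho2+h_\nu .
\]
If the vortices have distribution $L\nu$, then $2\pi LP_\nu$ is the energy landscape seen by one more vortex. By Eq.~(\ref{g1}), $h_\nu$ is the logarithmic potential of $\rho\nu$ plus a continuous function.

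A {\it well} is an open set $U$ bounded by a smooth Jordan curve, with $\bar U\subset D$. A nonzero measure $\nu$ with compact support in $U$ is {\it confined by $U$} if $h_\nu$ is continuous and
\begin{equation}
\max_{\supp\nu}P_\nu\le\min_{\partial U}P_\nu .
\label{confined}
\end{equation}
We define
\begin{equation}
\kappa=\sup\{|\nu|:\nu\text{ is confined by some well}\},\qquad
\bar\kappa=\frac1{4\pi}\int_D(\Delta\ln\rho)_+ ,
\label{kappa}
\end{equation}
with $\kappa=0$ if no measure is confined. We call $\kappa$ the {\it pinning capacity}. Any trial measure satisfying Eq.~(\ref{confined}) gives a lower bound on it. The number $\bar\kappa$ is finite because $\Delta\ln\rho<0$ near $\partial D$, and it will turn out to be an upper bound.

It remains to say what a state with $S$ vortices in $U$ is. Fix $M>0$ and let $1\le S\le ML$. Put $\ell=\eps^\alpha$ and $\sigma=\eps^{3\alpha}$, where $\alpha>0$ is a small absolute constant. Let $\Omega=\{\rho>t_0\}\supset\bar U$, where $t_0>0$ is small and depends on $U$ and $M$. Both constants are fixed in the Appendix. For an open set $Y$, let $\|f\|_Y$ be the supremum of $\int\zeta f$ over functions $\zeta$ with compact support in $Y$ and $|\nabla\zeta|\le1$. Define
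\[
\cC=\{a\in\bar U^S:|a_i-a_j|\ge\ell\ \text{for }i\ne j\}.
\]
We say that $u\in\Sigma$ {\it has configuration} $a\in\cC$ if
\begin{equation}
\Big\|Jv-\pi\sum_{i=1}^S\delta_{a_i}\Big\|_\Omega\le\sigma ,
\label{config}
\end{equation}
and we let $\cA$ be the set of all states that have a configuration. With $\rho_i=\rho(a_i)$, the energy of a configuration is
\begin{equation}
W(a)=\sum_i\Big[\rho_i\Big(\pi\ln\frac{\sqrt{\rho_i}}{\eps}+\gamma\Big)+\pi H(a_i,a_i)\Big]+\pi\sum_{i\ne j}g(a_i,a_j),
\label{W}
\end{equation}
where $\gamma$ is the core constant of Ref.~\cite{BBH}.

\section{Analytical Results}

Our first result is that every vortex number below the capacity can be pinned.

\begin{theorem}
Let $0<s<\kappa$. There are a well $U$ and constants $c,d>0$ such that the following hold for all small $\eps$ and every integer $1\le S\le sL$.

(a) The energy attains its minimum $m$ on $\cA$, and $m=E(\eta)+\inf_\cC W+o(1)$. Every minimizer is a local minimizer of $E$ in $\Sigma$. It is therefore a stationary state with no negative-energy modes and no unstable Bogoliubov-de Gennes eigenvalues.

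(b) Given a compact set $Q\subset D$, for small $\eps$ the zeros of a minimizer in $Q$ lie in $S$ disjoint discs of radius $3\eps^{2\alpha}$ inside $U$. Its phase winds once around each disc.

(c) A solution of Eq.~(\ref{gpe}) that starts in $\cA$ with $E\le m+cL$ stays in $\cA$ for all $t\ge0$, and its vortices stay at distance at least $d$ from $\partial U$. The set of minimizers is orbitally stable in $\Sigma$. Both statements hold for every $\Gamma\ge0$.
\end{theorem}

A local minimizer at fixed $\mu$ is also a local minimizer at its own atom number, so the result does not depend on the ensemble.

For the converse, call a state $u\in\cA$ with configuration $a$ {\it robust at scale} $d$ if two conditions hold. First, $\dist(a_i,\partial U)\ge d$ for all $i$. Second, no state of lower energy has a configuration obtained from $a$ by moving at most one vortex a distance less than $d$. The minimizers of Theorem 1 are robust.

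\begin{theorem}
Fix any well $U$ and any $M,d>0$. Suppose that along a sequence $\eps\to0$ there are states robust at scale $d$, with $1\le S\le ML$ and $S/L\to s$. Then $\rho$ has a local minimum in $U$, and $s\le\bar\kappa$. Every weak limit $\nu$ of $L^{-1}\sum_i\delta_{a_i}$ has density $(4\pi)^{-1}\Delta\ln\rho$ on its support. If the states minimize $E$ on $\cA$, then $s\le\kappa$.
\end{theorem}

Thus, above the capacity, the state of least energy in any well has a vortex pressed against the wall of that well. Applying Theorem 2 to the states of Theorem 1 also gives $\kappa\le\bar\kappa$. For the Gaussian beam the two theorems take the following explicit form.

\begin{corollary}
Let the beam be penetrable, and write $r_0=|{\bf r}_0|$.

(a) The capacity is positive if and only if
\begin{equation}
V_0>\frac{w^2}{8}\quad\text{and}\quad r_0<r_*:=\max_{\xi>0}\ \xi\Big(\frac{8V_0}{w^2}e^{-2\xi^2/w^2}-1\Big).
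\label{rstar}
\end{equation}
If this condition fails, then for given $U$, $M$, $d$ and small $\eps$ there is no robust state, even with $S=1$.

(b) For a centered beam with $b^2<A<1$,
\begin{equation}
\kappa=\bar\kappa=\max_t\ \frac{t\,(Ae^{-t}-b^2)}{1-b^2t-Ae^{-t}},
\label{centered}
\end{equation}
where $t\ge0$ ranges over the values for which the denominator is positive. This number increases with $A$ and is less than $1$.

(c) Fix $x_0$ and $0<A<1-|x_0|^2$. As $b\to0$, both $\kappa$ and $\bar\kappa$ tend to the root in $(0,1)$ of $\kappa e^{1-\kappa}=A/(1-|x_0|^2)$, which is Eq.~(\ref{narrow}).
\end{corollary}

Parts (a) and (b) establish, for penetrable beams, two effects found numerically in Ref.~\cite{Law}: a weaker centered beam holds fewer vortices, and pinning is lost beyond a critical displacement. Part (c) shows that displacement does not always reduce the pinned number. A narrow beam that is moved outward sits in a thinner background, makes a relatively deeper dip, and holds more vortices.

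The threshold in Eq.~(\ref{rstar}) involves neither $S$ nor $\mu$. At $w=10.5$ it is $w^2/8\approx13.8$, whereas Ref.~\cite{Law} reports thresholds between $142$ and $154$ for $S=3,\dots,7$ at that width. The two results do not conflict. Those thresholds concern a single multiply quantized vortex at finite $\mu$, while ours concern a cluster of unit vortices as $\mu\to\infty$.

We now turn to the proofs. The following proposition, proved in the Appendix, reduces $E$ to $W$ with an error that tends to zero even though the number of vortices diverges.

\begin{proposition}
Fix $U$ and $M$. There is $c_1>0$ such that the following hold as $\eps\to0$, uniformly in $1\le S\le ML$ and $a\in\cC$.

(i) Some state with configuration $a$ has $G\le W(a)+o(1)$.

(ii) Every state with configuration $a$ has $G\ge W(a)-o(1)$.

(iii) If a state with configuration $a$ has $G\le W(a)+c_1L$, then there are points $a_i'$ with $|a_i'-a_i|\le\sigma$ and $\|Jv-\pi\sum_i\delta_{a_i'}\|_\Omega\le\sigma/2$.

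(iv) If a stationary state with configuration $a$ has $G\le W(a)+o(1)$, then its zeros in a fixed compact subset of $D$ lie in the discs $B(a_i,3\eps^{2\alpha})$, and its phase winds once around each disc.
\end{proposition}

Three lemmas control the near-minimizers of $W$. They adapt arguments that are classical for Fekete points and equilibrium measures~\cite{ST}. The first says that a measure lighter than a confined one is repelled by the wall.

\begin{lemma}
Let $\nu_0$ be confined by $U$, and let $\nu$ be a positive measure on $\bar U$ with $|\nu|<|\nu_0|$. Then $P_\nu>\inf_UP_\nu$ at every point of $\partial U$.
\end{lemma}

\begin{proof}
Put $K=\supp\nu_0$, $\lambda_0=\max_KP_{\nu_0}$ and $\lambda=\inf_UP_\nu$. The function
\[
z=(P_\nu-\lambda)-(P_{\nu_0}-\lambda_0)=h_\nu-h_{\nu_0}+\lambda_0-\lambda
\]
is lower semicontinuous and is nonnegative on $K$. It is $\cL$-superharmonic in $D\setminus K$ and tends to $\lambda_0-\lambda$ at $\partial D$.

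Suppose that $\lambda_0\le\lambda$. The minimum principle gives $z\ge\lambda_0-\lambda$, that is, $h_\nu\ge h_{\nu_0}$ in $D$. Fix $y\in U$ and take $\Lambda$ so large that $\zeta=\min(1,\Lambda g(\cdot,y))$ equals $1$ on $\bar U$. This function is $\cL$-superharmonic, is $\cL$-harmonic near $\partial D$, and vanishes on $\partial D$. Hence $\zeta=h_\omega$ for a positive measure $\omega$ with compact support. By the symmetry of $g$,
\[
|\nu|=\int h_\nu\,d\omega\ge\int h_{\nu_0}\,d\omega=|\nu_0|,
\]
a contradiction.

So $\lambda_0>\lambda$, and $z\ge0$ in $D$. By the strong minimum principle, $z>0$ in the component of $D\setminus K$ adjacent to $\partial D$. That component contains $\partial U$, where therefore $P_\nu-\lambda>P_{\nu_0}-\lambda_0\ge0$.
\end{proof}

The second lemma describes the effect of relocating one vortex.

\begin{lemma}
Along a sequence $\eps\to0$, let $a\in\cC$ with $S\le ML$, $L^{-1}\sum_j\delta_{a_j}\rightharpoonup\nu$ and $a_1\to x$. Let $Y\subset U$ be open. Suppose that $W(a)\le W(y,a_2,\dots,a_S)+o(L)$, uniformly over the $y\in Y$ for which the new configuration is in $\cC$. Then $P_\nu(x)\le\inf_YP_\nu$. If also $|a_1-a_2|<2\ell$, then $P_\nu(x)+\alpha\rho(x)\le\inf_YP_\nu$.
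\end{lemma}

\begin{proof}
Let $P^\eps=\rho/2+L^{-1}\sum_{j\ge2}g(\cdot,a_j)$. By Eq.~(\ref{W}),
\[
W(y,a_2,\dots,a_S)-W(a)=2\pi L\,[P^\eps(y)-P^\eps(a_1)]+O(1).
\]
Hence $P^\eps(a_1)\le P^\eps(y)+o(1)$ for all $y\in Y$ outside the discs $B(a_j,\ell)$, $j\ge2$. These discs have total area at most $\pi S\ell^2\to0$. Let $B\subset Y$ be a fixed disc, and integrate over the part of $B$ outside them. Since $P^\eps\ge0$ and $\int_Bg(y,\cdot)\,dy$ is continuous,
\[
\limsup P^\eps(a_1)\le\frac1{|B|}\int_BP_\nu .
\]
The averages of a logarithmic potential over shrinking discs converge to its value at their center. Thus $\limsup P^\eps(a_1)\le\inf_YP_\nu$.

On the other hand, $g$ is positive and lower semicontinuous, so $\liminf P^\eps(a_1)\ge P_\nu(x)$. The same bound holds with the term $j=2$ omitted. If $|a_1-a_2|<2\ell$, that term is at least $\alpha\rho(x)-o(1)$ by Eq.~(\ref{g1}).
\end{proof}

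The third lemma identifies the vortex density.

\begin{lemma}
Let $\nu$ be a positive measure with compact support in $D$. Suppose that every $x\in\supp\nu$ minimizes $P_\nu$ over $B(x,d)\subset D$. Then $h_\nu$ is continuous, and $\nu$ has density $(4\pi)^{-1}\Delta\ln\rho$ on its support. In particular $|\nu|\le\bar\kappa$.
\end{lemma}

\begin{proof}
Two points of $\supp\nu$ closer than $d$ have the same finite value of $P_\nu$. So the restriction of $h_\nu$ to $\supp\nu$ is continuous. A logarithmic potential that is continuous on the support of its measure is continuous everywhere~\cite{Ransford}. Hence $h_\nu$ is continuous, and being a bounded supersolution it lies in $H^1_{\rm loc}(D)$.

Fix $x\in\supp\nu$ and put $p=P_\nu-P_\nu(x)$ on $B=B(x,d)$. Then $p\ge0$, $p=0$ on $B\cap\supp\nu$, and $\cL p=2\pi\nu-\frac12\Delta\ln\rho$. Test this equation with $\chi(1-p/t)_+$, where $0\le\chi\in C_c^\infty(B)$ and $t>0$. After dropping a term of favorable sign, we find
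\[
2\pi\int\chi\,d\nu\le\frac12\int\chi\,(\Delta\ln\rho)_++\int(1-p/t)_+\frac{\nabla p\cdot\nabla\chi}{\rho}.
\]
The last integral tends to zero with $t$, because $\nabla p=0$ almost everywhere on $\{p=0\}$. Thus $\nu$ has a bounded density, and $p\in H^2_{\rm loc}(B)$. The first and second derivatives of $p$ then vanish almost everywhere on $\{p=0\}$, so $2\pi\nu=\frac12\Delta\ln\rho$ on $B\cap\supp\nu$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Choose a measure $\nu_0$ with $|\nu_0|>s$ that is confined by a well $U$, and take $M=s$. We claim that there are $c_2,d>0$ such that, for small $\eps$,
\begin{equation}
W(a)\le\inf_\cC W+c_2L\quad\Longrightarrow\quad\dist(a_i,\partial U)\ge d\ \text{ and }\ |a_i-a_j|\ge2\ell\ \ (i\ne j).
\label{interior}
\end{equation}
If not, there is a sequence $\eps\to0$ of configurations with $W(a)\le\inf W+o(L)$ for which, after relabeling, $a_1\to x$ and $L^{-1}\sum\delta_{a_j}\rightharpoonup\nu$ with $|\nu|\le s$. Moreover either $x\in\partial U$, or $x\in U$ and $|a_1-a_2|<2\ell$. Apply Lemma 2 with $Y=U$. In the first case it contradicts Lemma 1. In the second it gives $P_\nu(x)+\alpha\rho(x)\le\inf_UP_\nu\le P_\nu(x)$, which is impossible because the infimum is finite. This proves the claim.

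The energy is coercive and weakly lower semicontinuous on $\Sigma$, since $\Sigma$ embeds compactly in $L^2\cap L^4$. The set $\cA$ is closed under weak limits of sequences, because $\cC$ is compact and $\int\zeta Jv$ is weakly continuous on $H^1(\Omega)$. So the minimum $m$ is attained. Parts (i) and (ii) of Proposition 1 give its value.

Let $N(u)=\min_{a\in\cC}\|Jv-\pi\sum\delta_{a_i}\|_\Omega$. This function is continuous on $\Sigma$, and $\cA=\{N\le\sigma\}$. Put $c=\frac12\min(c_1,c_2)$, and let $u$ have configuration $a$ and energy at most $m+cL$. By (ii), $W(a)\le\inf W+c_2L$, so Eq.~(\ref{interior}) applies. Also $G(u)\le W(a)+c_1L$, so (iii) applies. Since $\sigma\ll\ell$, the new configuration $a'$ belongs to $\cC$. We conclude that
\begin{equation}
N(u)\le\sigma\ \text{ and }\ E(u)\le m+cL\quad\Longrightarrow\quad N(u)\le\sigma/2 .
\label{gap}
\end{equation}

In particular each minimizer is an interior point of $\cA$. It is thus a local minimizer in $\Sigma$, and its Hessian is nonnegative. An eigenfunction of the Hamiltonian linearization whose eigenvalue has nonzero real part must have zero energy. For a nonnegative Hessian it would then lie in the kernel, which is impossible. This proves (a), and (b) follows from (iv).

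Along a solution of Eq.~(\ref{gpe}), $N$ is continuous and $E$ does not increase. By Eq.~(\ref{gap}), $N$ cannot enter the interval $(\sigma/2,\sigma]$. The solution therefore stays in $\cA$, and Eq.~(\ref{interior}) holds at all times. Finally, a sequence in $\cA$ with $E\to m$ has a subsequence that converges weakly to a minimizer. Convergence of the energies makes this convergence strong in $\Sigma$. Orbital stability follows by the argument of Ref.~\cite{CL}: data approaching the set of minimizers give solutions in $\cA$ whose values, at any choice of times, form such a sequence.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Pass to a subsequence with $L^{-1}\sum\delta_{a_i}\rightharpoonup\nu$, so that $|\nu|=s$. By (i), (ii) and robustness, moving one vortex by less than $d$ cannot lower $W$ by more than $o(1)$. Lemma 2, applied with $Y=B(x,d')$ for each $d'<d$, shows that every limit $x$ of vortex positions minimizes $P_\nu$ over $B(x,d)$. Every point of $\supp\nu$ is such a limit, so Lemma 3 gives the density and the bound $s\le\bar\kappa$.

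If $\nu=0$, then $P_\nu=\rho/2$, and any such $x$ is a local minimum of $\rho$. If $\nu\ne0$, the maximum principle shows that $h_\nu$ attains its maximum over $D$ at some $x\in\supp\nu$. Then $\rho/2=P_\nu-h_\nu$ has a local minimum at $x$.

Suppose finally that the states minimize $E$ on $\cA$. Then $W(a)\le\inf W+o(1)$, and Lemma 2 applies with $Y=U$. It gives $P_\nu=\inf_UP_\nu$ on $\supp\nu$. By continuity, $P_\nu\ge\inf_UP_\nu$ on $\partial U$. So $\nu$ is either zero or confined by $U$, and $s\le\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
(a) If $\rho$ has a strict local minimum, take for $U$ a small disc around it. A small multiple of the area measure on a much smaller concentric disc is confined by $U$, so $\kappa>0$. If $\rho$ has no local minimum, Theorem 2 excludes robust states, and Theorem 1 then forces $\kappa=0$.

It remains to locate the local minima. For $x_0=0$, the function $\rho$ is concave in $|x|^2$. It has a strict local minimum at the origin if $A>b^2$, and none otherwise. For $x_0=(|x_0|,0)\ne0$, all critical points have the form $x_0+(\xi,0)$. On this axis,
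\[
\partial_1\rho=2[F(\xi)-|x_0|],\qquad F(\xi)=\xi\big(Ab^{-2}e^{-\xi^2/b^2}-1\big),
\]
and at a critical point $\partial_2^2\rho=2|x_0|/\xi$. A local minimum therefore requires that $F$ cross the level $|x_0|$ upward at some $\xi>0$. On $\xi>0$, the function $F$ is negative if $A\le b^2$. If $A>b^2$, it rises from zero to a single maximum and then decreases. So there is a local minimum exactly when $A>b^2$ and $|x_0|<\max_{\xi>0}F$, and it is then nondegenerate. In the original units this is Eq.~(\ref{rstar}).

(b) Let $t=|x|^2/b^2$ and $n(t)=t\rho_t/\rho$, which is the function maximized in Eq.~(\ref{centered}). The integral of $(4\pi)^{-1}\Delta\ln\rho$ over the disc $\{|x|^2<b^2t\}$ equals $n(t)$. The sign of $n'$ is that of $T=(t\rho_t)_t\,\rho-t\rho_t^2$. We have $T(0)>0$, and $T<0$ for $t\ge1$. Since $\rho$ is concave in $t$ and $\rho(0)>0$, we have $t\rho_t<\rho$. It follows that $n<1$, and that
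\[
T'=Ae^{-t}\,[(t-2)\rho+t\rho_t]<0\qquad\text{for }t<1 .
\]
Hence $n$ increases up to a point $t_*$ and decreases afterward, and $\bar\kappa=n(t_*)$.

For $t_1<t_*$, let $\nu$ have density $(4\pi)^{-1}\Delta\ln\rho$ on $\{t\le t_1\}$, so that $|\nu|=n(t_1)$. Integrating $\cL h_\nu=2\pi\nu$ once gives
\begin{equation}
\frac{dP_\nu}{d|x|}=\frac{\rho}{|x|}\,\big[n(t)-n(\min(t,t_1))\big].
\label{radial}
\end{equation}
Thus $P_\nu$ is constant on $\supp\nu$ and strictly larger on the circle $t=t_*$. So $\nu$ is confined, and letting $t_1\to t_*$ gives $\kappa\ge\bar\kappa$. Monotonicity in $A$ is evident from Eq.~(\ref{centered}).

(c) Use the variable $z=(x-x_0)/b$. This change leaves $\bar\kappa$ and the equation $\cL h_\nu=2\pi\nu$ invariant. As $b\to0$, the density converges in $C^2_{\rm loc}$ to $\rho_\infty=1-|x_0|^2-Ae^{-|z|^2}$. The computation in (b) applies to $\rho_\infty$ with $t=|z|^2$ and $n=tA'/(e^t-A')$, where $A'=A/(1-|x_0|^2)$. The maximum of $n$ occurs at $(1-t_*)e^{t_*}=A'$ and equals $k=1-t_*$. Hence $ke^{1-k}=A'$. The inequality $\Delta\ln\rho>0$ requires $\Delta\rho>0$, which holds only in $|z|<1$. Therefore $\bar\kappa\to k$.

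For the lower bound, take the measure $\nu$ constructed in (b) for $\rho_\infty$. Let $h_\infty$ be a radial potential for it in the plane, so that $|h_\infty|\le C\ln(2+|z|)$. Let $h_b$ be its potential in the actual cloud. The function $\max h_b-h_b$ is nonnegative and vanishes somewhere on $\supp\nu$. By the Harnack inequality and interior estimates~\cite{GT}, it converges locally uniformly along subsequences to some $f\ge0$. The sum $f+h_\infty$ solves $\operatorname{div}(\rho_\infty^{-1}\nabla\,\cdot\,)=0$ in the plane and is bounded below by $-C\ln(2+|z|)$. The Harnack inequality gives a logarithmic upper bound as well, and the H\"older estimate on large discs then shows that the sum is constant. So $h_b$ converges to $h_\infty$ up to additive constants. The strict inequality given by Eq.~(\ref{radial}) therefore persists for small $b$, and $\liminf\kappa\ge n(t_1)$. Letting $t_1\to t_*$ completes the proof.
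\end{proof}

\section{Conclusions and Future Challenges}

We have shown that a laser beam need not pierce a condensate in order to sustain a current of high winding number. In the Thomas-Fermi limit, any strict local minimum of the density holds a stable cluster of $S$ unit vortices for every $S$ below the capacity in Eq.~(\ref{main}). The cluster is protected by an energy barrier of order $\ln\mu$ in the scaled units, and it survives any amount of damping. For the Gaussian beam we obtained the exact range of heights and displacements in which this occurs, together with the value of the capacity for centered beams and for narrow beams.

The results have limits that point to further work. They are asymptotic, and we have not estimated how large $\mu$ must be. For the parameters of Ref.~\cite{Law}, $L$ is only about $5$, so Eq.~(\ref{main}) suggests at most a few vortices and corrections may be substantial. The converse covers robust states with $S=O(L)$. It does not exclude local minima whose basins shrink to zero with $\eps$, and it would be interesting to prove it from the sign of the Hessian alone. For wide off-center beams, $\kappa$ is characterized by Eq.~(\ref{kappa}) but is not known in closed form, and its behavior as $r_0\to r_*$ is open. Finally, the crossover to impenetrable beams, where the cluster should merge into a single hole, lies outside the present analysis.

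\appendix
\section{Analytical Methods}

We prove Eqs.~(\ref{g1}) and (\ref{g2}) and Proposition 1. Constants may depend on $\rho$, $U$ and $M$, but not on $\eps$, $S$ or $a$. The symbol $\Oe$ stands for $O(\eps^c)$ with some $c>0$, and so absorbs powers of $L$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $D_t=\{\rho>t\}$ and
\[
e_\eps(f)=\frac12|\nabla f|^2+\frac{(1-|f|^2)^2}{4\eps^2},\qquad
\cE(f;Y)=\int_Y\Big[\frac\rho2|\nabla f|^2+\frac{\rho^2}{4\eps^2}(1-|f|^2)^2\Big].
\]

{\it Quoted estimates.} We use three published results on the unweighted energy. In the first two, $B_r$ is a disc centered at the origin and $r/\eps$ is large.

(Q1) \cite{BBH,JS07,JS08} The minimum of $\int_{B_r}e_\eps(f)$ with $f=x/|x|$ on $\partial B_r$ is $\pi\ln(r/\eps)+\gamma+O(\eps^2/r^2)$. A minimizer satisfies $|f|\le1$.

(Q2) \cite{JS07,JS08} Suppose that $\omega=\|Jf-\pi\delta_0\|_{B_r}<r/4$. Then
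\[
\int_{B_r}e_\eps(f)\ge\pi\ln\frac r\eps+\gamma-C\frac\eps r\sqrt{\ln\frac r\eps}-C\frac\omega r .
\]
If also $\int_{B_r}e_\eps(f)\le\pi\ln(r/\eps)+K$ with $K\ge0$, there is $\xi\in B_{r/2}$ such that $\|Jf-\pi\delta_\xi\|_{B_r}\le C\eps e^K\sqrt{\ln(r/\eps)}$.

(Q3) \cite{JSo} There is an absolute constant $\beta\in(0,1/2]$ with the following property. Let $\zeta$ be Lipschitz, with compact support in a fixed bounded set, and let $f$ be $H^1$ near $\supp\zeta$. With $F=\int_{\supp\zeta}e_\eps(f)$,
\[
\Big|\int\zeta Jf\Big|\le\pi\Big\lfloor\frac{2F}{\pi|\ln\eps|}\Big\rfloor\|\zeta\|_\infty+C\eps^\beta(1+F)\|\zeta\|_{C^{0,1}} .
\]

We fix
\[
\alpha=\beta/10,\qquad r_1=\eps^{2\alpha},\qquad r_2=\eps^{4\alpha},\qquad\theta=\eps^{\alpha/2},\qquad\delta=L^{-3},\qquad\eps_i=\eps/\sqrt{\rho_i}.
\]

{\it The ground state.} The function $\eta$ solves $\eps^2\Delta\eta=(\eta^2-\rho)\eta$. Consider a disc of radius $t=\eps^{1/2}$ centered at $x$ in a fixed bounded set. Let $\rho_{\min}$ and $\rho_{\max}$ be the extreme values of $\rho_+$ on it. The first Dirichlet eigenfunction of the disc is a subsolution whenever its maximum squared is at most $\rho_{\min}-C\eps$. The function $\sqrt{\rho_{\max}}+3\eps t/(t^2-|\cdot-x|^2)$ is a supersolution. Comparison gives $|\eta^2-\rho_+|\le C\eps^{1/2}$. Multiplying the equation by $\eta$ then gives $\int\rho_-\eta^2\le\int_D\eta^2(\rho-\eta^2)\le C\eps^{1/2}$. Consequently
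\begin{equation}
\eta^2=\rho\,(1+\Oe)\ \text{ in }D_\delta,\qquad\int_{\mathbb R^2\setminus D_\delta}\eta^2\le C\delta^2 .
\label{eta}
\end{equation}

{\it The Green's function.} Let $g_t$ be the Dirichlet Green's function of $\cL$ in $D_t$, with the same normalization as $g$. It increases as $t\downarrow0$. Subtract from it $\chi(x)\rho(y)\ln(1/|x-y|)$, where $\chi$ is a fixed cutoff equal to $1$ near the allowed values of $y$. The field $(\rho(y)/\rho(x)-1)\nabla_x\ln|x-y|$ is bounded. So $\cL$ applied to the difference has the form $\operatorname{div}F_1+F_0$, with $F_0$ and $F_1$ bounded and supported in a fixed compact set. Since $1/\rho$ is bounded below, the difference is bounded in $H^1_0(D)$ uniformly in $t$. Interior estimates bound it in $W^{1,4}(Q)$. This defines $g=\lim g_t$ and proves the first bound in Eq.~(\ref{g1}). In particular $H(\cdot,y)$ is bounded in $C^{1/2}(Q)$. Near $y$, the oscillation of $g(\cdot,y)$ on $B(x,|x-y|/2)$ is bounded, and the interior gradient estimate gives the second bound.

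Near $\partial D$ we have
\[
\cL\rho^{3/2}=\tfrac34\rho^{-3/2}|\nabla\rho|^2-\tfrac32\rho^{-1/2}\Delta\rho>0 .
\]
Comparison gives $g_t\le C\rho^{3/2}$ there. The gradient estimate on discs of radius comparable to $\rho(x)$ completes Eq.~(\ref{g2}).

{\it The flow of a configuration.} For $a\in\cC$, let $\psi=\sum_jg(\cdot,a_j)$ and $q=-\rho^{-1}\nabla^\perp\psi$. Then $\operatorname{curl}q=2\pi\sum_j\delta_{a_j}$. As $D$ is simply connected, there is a function $\Phi$ of modulus one with $\nabla\Phi=iq\Phi$ away from the $a_j$. By Eq.~(\ref{g2}) we can fix $t_0$ so small that $\bar U\subset D_{3t_0}$ and
\begin{equation}
\psi\le\rho L/200\quad\text{in }D\setminus D_{2t_0}.
\label{outer}
\end{equation}
Recall that $\Omega=D_{t_0}$.

Let $r$ be $r_1$ or $r_2$, and define
\[
T_i=H(a_i,a_i)+\sum_{j\ne i}g(a_i,a_j),\qquad\lambda_i=\rho_i\ln(1/r)+T_i,\qquad O_i=\{x\in B(a_i,2r):\psi(x)>\lambda_i\}.
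\]
With these definitions,
\begin{equation}
W(a)=\pi\sum_i\lambda_i+\sum_i\rho_i\Big(\pi\ln\frac r{\eps_i}+\gamma\Big),
\label{Wsplit}
\end{equation}
and $W(a)\le CL^3$. By Eq.~(\ref{g1}), on $B(a_i,2r)$ we have $\psi=\rho_i\ln(1/|x-a_i|)+T_i+O(r^{1/2}+Sr/\ell)$. The error is much smaller than $\theta$, so
\begin{equation}
B(a_i,(1-\theta)r)\subset O_i\subset B(a_i,(1+\theta)r).
\label{sandwich}
\end{equation}
Let $\hat\psi$ equal $\lambda_i$ on each $O_i$ and $\psi$ elsewhere. For $0<\tau<\min_i\lambda_i$, put $\psi_\tau=(\hat\psi-\tau)_+$. This function has compact support in $D$, is bounded by $CL^2$, and has Lipschitz constant at most $CL/r$. Testing $\cL\psi=2\pi\sum\delta_{a_i}$ with it gives
\begin{equation}
\frac12\int\frac{|\nabla\psi_\tau|^2}{\rho}=\pi\sum_i(\lambda_i-\tau).
\label{field}
\end{equation}

{\it Proof of (i).} Take $r=r_2$ and $B_i=B(a_i,(1+\theta)r_2)$. On $D_\delta\setminus\bigcup B_i$, set $v=\Phi$. Letting $\tau\to0$ in Eq.~(\ref{field}) and using Eq.~(\ref{eta}), we see that this region contributes at most $\pi\sum\lambda_i+\Oe$ to $G$.

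Outside $D_\delta$, set $v=\Phi\circ\Pi$, where $\Pi$ is a retraction onto $\partial D_\delta$ whose gradient is bounded independently of $\delta$. There $|\nabla v|\le CS\delta^{-1/2}$ by Eq.~(\ref{g2}). By Eq.~(\ref{eta}), the contribution is at most $CS^2\delta=O(1/L)$.

In $B_i$, let $\varphi_i$ be the polar angle about $a_i$ and write $\Phi=e^{i\varphi_i}e^{i\chi_i}$. The phase $\chi_i$ is single valued, and
\[
\nabla\chi_i=\Big(\frac{\rho_i}\rho-1\Big)\nabla\varphi_i-\frac1\rho\nabla^\perp\Big[H(\cdot,a_i)+\sum_{j\ne i}g(\cdot,a_j)\Big].
\]
So $\|\nabla\chi_i\|_{L^2(B_i)}\le C(r_2^{1/2}+Sr_2/\ell)=\Oe$. Set $v=f_ie^{i\chi_i}$ in $B_i$, where $f_i$ is the minimizer in (Q1) with parameter $\eps_i$. Since $\eta^2=\rho_i(1+\Oe)$ on $B_i$, this disc contributes $\rho_i(\pi\ln(r_2/\eps_i)+\gamma)+\Oe$. Summing and using Eq.~(\ref{Wsplit}) gives $G\le W(a)+o(1)$.

In $\Omega$, the vorticity $Jv$ vanishes outside the $B_i$. Also $\int_{B_i}Jv=\pi$ and $\int_{B_i}|Jv|\le CL$. The left side of Eq.~(\ref{config}) is therefore at most $CSLr_2\le\sigma$.

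{\it Proof of (ii).} We may assume $G\le L^4$, since otherwise there is nothing to prove. By Eq.~(\ref{eta}), $G\ge\cE(v;D_\delta)-\Oe$ and $\|1-|v|^2\|_{L^2(D_\delta)}\le C\eps L^5$. Take $r=r_1$. By Eq.~(\ref{g2}) and Sard's theorem, we can choose a regular value $\tau\le CS\delta^{3/2}$ of $\psi$ such that $\supp\psi_\tau\subset D_\delta$. Put
\[
Z=\{\psi>\tau\}\setminus\bigcup_iO_i,\qquad q_\tau=-\rho^{-1}\nabla^\perp\psi_\tau,\qquad\tilde v=v\bar\Phi .
\]
Then $q_\tau=q$ on $Z$ and $q_\tau=0$ almost everywhere else. On any compact subset of $D$, $\psi$ is bounded below by a positive multiple of $S$. So for small $\eps$, the set $Z$ contains all of that subset except the $O_i$.

We split the energy, in the manner of Ref.~\cite{SS}, by the identity
\[
|\nabla v|^2=|(\nabla-iq_\tau)v|^2+2q_\tau\cdot j(v)-|q_\tau|^2|v|^2 .
\]
An integration by parts gives $\int\rho\,q_\tau\cdot j(v)=2\int\psi_\tau Jv$. In the last term of the identity, $|v|^2$ may be replaced by $1$ at a cost $\Oe$, because $|q_\tau|\le CL^4/r_1$. With Eq.~(\ref{field}), we obtain
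\begin{equation}
G\ge\sum_i\cE(v;O_i)+\cE(\tilde v;Z)+2\int\psi_\tau Jv-\pi\sum_i(\lambda_i-\tau)-\Oe .
\label{split}
\end{equation}

Let $0\le\chi\le1$ be a fixed cutoff with compact support in $\Omega$ that equals $1$ on $D_{2t_0}$. By Eq.~(\ref{config}),
\[
2\int\chi\psi_\tau Jv=2\pi\sum_i(\lambda_i-\tau)+O(\sigma L^2/r_1),
\]
and the error is $\Oe$. It remains to bound the term with $\zeta=(1-\chi)\psi_\tau$. By Eq.~(\ref{outer}), $0\le\zeta\le\rho L/200$. Away from the $a_i$,
\begin{equation}
J\tilde v=Jv+\tfrac12\operatorname{curl}\big[(1-|v|^2)q\big],
\label{gauge}
\end{equation}
so $\int\zeta Jv=\int\zeta J\tilde v+\Oe$.

Write $\zeta=\sum_k\zeta_k$, using a partition of unity on squares of side $\delta^2$ that overlap at most four times. The number of pieces and their Lipschitz norms are bounded by powers of $L$. Let $m_k\ge\delta$ be the minimum of $\rho$ on $\supp\zeta_k$. Since $\rho\le2m_k$ there, $\|\zeta_k\|_\infty\le m_kL/100$. With $\eps'=\eps/\sqrt\delta$, we have $|\ln\eps'|\ge L/2$ and
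\[
m_k\int_{\supp\zeta_k}e_{\eps'}(\tilde v)\le\cE(\tilde v;\supp\zeta_k).
\]
The right side is bounded by a power of $L$. Hence (Q3) gives $|\int\zeta_kJ\tilde v|\le\frac1{25}\cE(\tilde v;\supp\zeta_k)+\Oe$. The supports lie in $Z$ up to a null set, so summing over $k$ yields
\[
2\Big|\int\zeta Jv\Big|\le\tfrac12\cE(\tilde v;Z)+\Oe .
\]

Now define $X_i=\cE(v;O_i)-\rho_i(\pi\ln(r_1/\eps_i)+\gamma)$. Inserting the last estimates in Eq.~(\ref{split}), and using Eq.~(\ref{Wsplit}) and $S\tau=o(1)$, we find
\begin{equation}
G\ge W(a)+\sum_iX_i+\tfrac12\cE(\tilde v;Z)-o(1).
\label{lower}
\end{equation}
On $O_i$ we have $\rho=\rho_i(1+\Oe)$. On the inner disc in Eq.~(\ref{sandwich}), the hypothesis of (Q2) holds with $\omega\le\sigma\ll r_1$. Therefore $X_i\ge-\Oe$ for every $i$, and (ii) follows.

{\it Proof of (iii).} By Eq.~(\ref{lower}), each $X_i$ is at most $c_1L+o(1)$, and $\cE(\tilde v;Z)\le2c_1L+o(1)$. On $B(a_i,4r_1)\setminus O_i$ we have $|q|\le C/r_1$ and $|\nabla v|^2\le2|\nabla\tilde v|^2+2|q|^2|v|^2$. Hence
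\[
\int_{B(a_i,4r_1)}e_{\eps_i}(v)\le\pi\ln\frac{4r_1}{\eps_i}+Cc_1L+C .
\]
For small $c_1$, the second part of (Q2) gives points $a_i'$ with $\|Jv-\pi\delta_{a_i'}\|_{B(a_i,4r_1)}\le\eps^{1/2}$. Testing this bound and Eq.~(\ref{config}) with $(4r_1-|x-a_i|)_+$ shows that $\pi|a_i'-a_i|\le\sigma+\eps^{1/2}$. So $|a_i'-a_i|\le\sigma$.

Let $\zeta$ have compact support in $\Omega$ and satisfy $|\nabla\zeta|\le1$. Split it with cutoffs that equal $1$ on $B(a_i,2r_1)$, have support in $B(a_i,4r_1)$, and have gradients at most $C/r_1$. The $S$ inner pieces contribute at most $CS\eps^{1/2}/r_1$ to $\int\zeta\,(Jv-\pi\sum\delta_{a_i'})$. The remaining piece is supported in $Z\cap\Omega$, where $\rho\ge t_0$. Apply (Q3) to it, with $f=\tilde v$ and parameter $\eps/\sqrt{t_0}$. Here $F\le3c_1L/t_0$, so the integer part vanishes when $c_1$ is small. Together with Eq.~(\ref{gauge}), this bounds the contribution of that piece by $CL\eps^\beta/r_1+C\eps L^6/r_1^2$. Since $\beta=10\alpha\le1/2$, all these terms are $o(\sigma)$. This proves (iii).

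{\it Proof of (iv).} In this case Eq.~(\ref{lower}) gives $\cE(\tilde v;Z)=o(1)$. A stationary state satisfies $|u|^2\le\max\rho$ by the maximum principle. Interior estimates then give $|\nabla v|\le C/\eps$ on compact subsets of $D$. Suppose that $|v|<1/2$ at a point of such a subset outside the discs $B(a_i,2r_1)$. Then $|v|<3/4$ on a disc contained in $Z$ whose radius is proportional to $\eps$. That disc contributes a fixed positive amount to $\cE(\tilde v;Z)$, which is impossible. So $|v|\ge1/2$ at all such points.

If $\tilde v$ had nonzero degree on the circles in the annulus $2r_1<|x-a_i|<4r_1$, this annulus would also contribute a fixed positive amount. Hence $\tilde v$ has degree zero there, and $v=\tilde v\Phi$ has degree one. This completes the proof of Proposition 1.

\end{document}
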